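\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\vep}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\fg}{\mathfrak g}
\newcommand{\gtil}{\widetilde g}
\newcommand{\gbar}{\overline g}
\newcommand{\Ci}{C_{\mathrm{init}}}
\newcommand{\Cf}{C_{\mathrm{fin}}}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Rc}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

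\begin{document}
\title[Optimal well-posedness for Ricci flow]{Optimal well-posedness for the ungauged Ricci flow\\ on manifolds with bounded geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the H\"older spaces in which the Ricci flow, with no gauge fixing, is well-posed on a complete manifold of bounded geometry. For every $k\ge0$ and $0<\alpha<1$, the solution is a locally Lipschitz function of the initial metric in $\cC^{k,\alpha}$, uniformly down to the initial time. In $\cC^k$, continuous dependence fails at every smooth metric, and a generic metric leaves the space at once. At the critical exponent we prove that the solution map is locally Lipschitz from $\cC^0$ to $L^p_{\mathrm{loc}}$ for all $p<\infty$. As an application, we obtain a form of convergence stability with a Lipschitz estimate valid for all time.
\end{abstract}
\maketitle

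\section{Introduction}
Estimates for the dependence of Ricci flow on its initial metric are normally proved in the DeTurck gauge. This paper determines which of them survive when the gauge is removed. The diffeomorphisms that remove it are generated by a vector field containing one derivative of the metric, and pulling back by them costs another. Accordingly, the continuous dependence theorem of Bahuaud, Guenther and Isenberg \cite{BGI} for closed manifolds loses two derivatives. These authors and Mazzeo \cite[Theorem 2.1]{BGIM} later showed that if $g_0$ has bounded geometry, $k\ge2$, and $g_1$ is close to $g_0$ in $\cC^{k,\alpha}$, then
\begin{equation}\label{eq:old}
\|g_1(t)-g_0(t)\|_{\cC^{k,\alpha}}\le C\|g_1-g_0\|_{\cC^{k,\alpha}},\qquad \tau/2\le t\le\tau .
\end{equation}
Their constant is not controlled as the left endpoint tends to zero, and near $t=0$ their estimate still loses two derivatives. For rougher data, Chow \cite{Chow} proved existence and uniqueness of a Ricci flow from a $\cC^{0,\alpha}$ metric on a closed manifold, with bounds in $\cC^{0,\beta}$ for $\beta<\alpha$.

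Our first result, Theorem \ref{thm:main}, gives \eqref{eq:old} on the whole interval $[0,\tau]$, for all $k\ge0$ and $0<\alpha<1$. It compares any two metrics near $g_0$, requires smallness only in $\cC^0$, allows weights, and needs no bound on the injectivity radius. The idea is to avoid estimating the diffeomorphisms. We transport the gauged metric at time $T$ backward along the DeTurck vector field, and it arrives at time $0$ as the ungauged metric. On the way it obeys the same bounds as a solution of the heat equation with $\cC^{k,\alpha}$ data.

Our second result, Theorem \ref{thm:ill}, shows that this range of exponents cannot be enlarged. For each integer $k\ge0$, in each dimension $n\ge2$, and at each smooth metric, arbitrarily small $\cC^k$ perturbations produce arbitrarily large $\cC^k$ norms throughout $[\tau/2,\tau]$. The cause is a singular integral hidden in the change of gauge. The same mechanism makes the Euler equations ill-posed in $\cC^k$, as shown by Bourgain and Li \cite{BL} and by Elgindi and Masmoudi \cite{EM}.

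This raises the question of what is true in the scale-invariant space $\cC^0$. The \emph{gauged} flow is well-posed there, by work of Simon \cite{Simon}, Koch and Lamm \cite{KL}, Burkhardt-Guim \cite{BG}, and Cai and Wang \cite{CW}. Our third result, Theorem \ref{thm:crit}, is that the ungauged flow is locally Lipschitz from $\cC^0$ to $L^p_{\mathrm{loc}}$ for every finite $p$, and satisfies an inequality of John--Nirenberg type. The closest earlier result that we know is due to Lamm and Simon \cite{LS}. For four-dimensional metrics in $W^{2,2}$, they show that the associated Ricci flow has an initial value which is weakly isometric to the given metric. We assume no derivatives.

Section 2 proves well-posedness in H\"older spaces. Section 3 treats the integer exponents. In Section 4 we return to the convergence stability theorem of \cite{BGIM} and extend the Lipschitz estimate to infinite time.

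\section{Well-posedness up to the initial time}
Fix a complete connected manifold $(M^n,\gtil)$, $n\ge2$, whose curvature is bounded together with all its covariant derivatives. The injectivity radius may be zero, so local estimates are always applied after pulling back by exponential maps to balls of a fixed radius. For $s=k+\alpha$ with $0\le\alpha<1$, we write $\cC^s=\cC^{k,\alpha}$, with norm $\|\cdot\|_s$. H\"older seminorms are computed by parallel transport along geodesic segments of length at most $1$. Put $\cC^\infty=\bigcap_s\cC^s$.

Let $\cM^s$, $0\le s\le\infty$, be the set of metrics in $\cC^s$ that are bounded below by a positive multiple of $\gtil$. When $s$ is an integer we also require them to lie in the closure of $\cC^\infty$, which is automatic if $M$ is closed. A \emph{weight} is a smooth function $w>0$ with $d\log w\in\cC^\infty$. Mollification at a small scale $r$ in the tangent spaces gives operators $J_r:\cC^0\to\cC^\infty$ with $\|wJ_ry\|_s\le C\|wy\|_s$ and
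\begin{equation}\label{eq:moll}
\|J_ry-y\|_0\le Cr^\alpha\|y\|_\alpha,\qquad \|J_ry\|_j\le C_jr^{\alpha-j}\|y\|_\alpha\qquad(0<\alpha<1,\ j\ge1).
\end{equation}

By the theorems of Shi \cite{Shi} and Chen and Zhu \cite{CZ}, a smooth complete metric of bounded curvature is the initial value of a unique complete bounded curvature solution of $\partial_tg=-2\Rc(g)$, which continues as long as its curvature stays bounded. If it starts in $\cM^\infty$, it stays there, with uniform bounds on compact time intervals. We call such solutions \emph{regular}.

Because of diffeomorphism invariance, the ungauged flow need not improve the differentiability of a metric. We therefore call a family $g(t)$, $0\le t\le T$, of continuous metrics a \emph{Ricci flow} if $\|g(t)-g(0)\|_0\to0$ as $t\to0$, and
\[
g(t)=\psi^*\widehat g(t)\qquad(0<t\le T).
\]
Here $\psi$ is a $C^1$ diffeomorphism independent of $t$, and $\widehat g(t)$ is a smooth complete solution whose curvature is bounded on each $[t_0,T]$ with $t_0>0$. No rate is imposed as $t\to0$.

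\begin{theorem}[Lipschitz dependence without loss]\label{thm:main}
Let $s>0$ be a noninteger and $g_0\in\cM^s$. There is a unique maximal Ricci flow $g_0(t)$, $0\le t<T_{\max}(g_0)$, starting at $g_0$. For each $\tau<T_{\max}(g_0)$ there is $\Ci>0$, depending only on $g_0$ and $\tau$, with the following property. Let $K>0$, let $w$ be a weight, and let $g_1,g_2\in\cM^s$ satisfy
\[
\|g_i-g_0\|_0\le\Ci,\qquad \|g_i\|_s\le K .
\]
Then $T_{\max}(g_i)>\tau$, and for all $t\in[0,\tau]$ we have $\|g_i(t)\|_s\le\Cf$ and
\begin{equation}\label{eq:main}
\|w(g_1(t)-g_2(t))\|_s\le\Cf\|w(g_1-g_2)\|_s ,
\end{equation}
where $\Cf$ depends only on $g_0,\tau,s,K$ and $w$.
\end{theorem}

The case $g_2=g_0=\gtil$, $w=1$, $s>2$, $t\ge\tau/2$ is \eqref{eq:old}. The proof has three steps.
\begin{enumerate}
\item We find the rate at which each derivative of the gauged flow, and of its linearization, may blow up as $t\to0$ (Propositions \ref{prop:C0} and \ref{prop:Cs}).
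\item We show that backward transport along the DeTurck vector field preserves these rates (Lemma \ref{lem:transport}). This gives \eqref{eq:main} for smooth data.
\item We pass to rough data and prove uniqueness.
\end{enumerate}

\subsection{The Ricci--DeTurck flow with a moving reference metric}
Let $\gbar(t)$, $0\le t\le\tau$, be a regular flow. In this subsection and the next, $\nabla$ and $|\cdot|$ refer to $\gbar(t)$. The Ricci--DeTurck flow is
\[
\partial_t\fg=-2\Rc(\fg)+\cL_W\fg,\qquad W^c=\fg^{ab}\big(\Gamma(\fg)^c_{ab}-\Gamma(\gbar)^c_{ab}\big),\qquad \fg(0)=g.
\]
If $\partial_t\phi_t=-W\circ\phi_t$ and $\phi_0=\mathrm{id}$, then $g(t)=\phi_t^*\fg(t)$ is the Ricci flow of $g$. Put
\[
h=\fg-\gbar,\qquad \Box=\partial_t-\fg^{ab}\nabla_a\nabla_b .
\]
Shi's formula \cite[Lemma 2.1]{Shi} and the equation for $\gbar$ give
\begin{equation}\label{eq:h}
\Box h=\overline{\Rm}*h+\nabla h*\nabla h,\qquad W=1*\nabla h,
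\end{equation}
where $*$ denotes contractions whose coefficients are universal smooth functions of $h$. For $g\in\cM^\infty$, standard parabolic theory provides a short-time solution in $\cM^\infty$, depending smoothly on parameters. When $g$ depends on a parameter $\lambda$, a dot denotes $\partial_\lambda$. The variation $v=\dot\fg$ solves
\begin{equation}\label{eq:v}
\Box v=Bv+\nabla h*\nabla v+\nabla h*\nabla h*v+\overline{\Rm}*v,\qquad Bv=-\fg^{ac}\fg^{bd}v_{cd}\nabla_a\nabla_bh,
\end{equation}
and $\dot W=1*\nabla v+v*\nabla h$. All a priori estimates below are for data in $\cC^\infty$. The functions to which we apply the maximum principle are therefore bounded.

\subsection{Estimates for the gauged flow}
Call a constant \emph{controlled} if it depends only on $n$ and on upper bounds for $\tau$ and for a fixed number of the quantities $\sup|\nabla^j\overline{\Rm}|$. Parts (a) and (b) of the next proposition are essentially known, see \cite{Simon,KL,BG,CW}. We give a proof by the maximum principle, since it accommodates weights and also yields part (c), which is needed in Section 3.

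\begin{prop}\label{prop:C0}
There is a controlled $\vep_0>0$ such that if $g\in\cM^\infty$ and $\sup|h(0)|\le\vep\le\vep_0$, then $\fg$ exists on $[0,\tau]$ and the following hold.
\begin{enumerate}
\item[(a)] $|\nabla^jh|\le C_j\vep t^{-j/2}$ for all $j\ge0$, and $|\nabla W|\le 1/(4t)$.
\item[(b)] Solutions of \eqref{eq:v} satisfy $w|\nabla^jv|\le C_jt^{-j/2}\sup|wv(0)|$ for all $j\geq0$ and all weights $w$.
\item[(c)] Suppose that $\sup|v(0)|\le\vep$, and put
\[
\cE_0=\sum_{j=0}^3t^j|\nabla^{j+1}h|^2,\qquad \cE=\cE_0+\sum_{j=0}^2t^j|\nabla^{j+1}v|^2 .
\]
There is a function $u$ with $0\le u\le C\vep^2$, $\ |\nabla u|\le C\vep\sqrt{\cE}$, and $\ \Box u\le-\cE+C\vep^2$.
\end{enumerate}
Each constant is controlled, except that those in (b) also depend on $w$.
\end{prop}

\begin{proof}
(a) Let $\theta=\theta(n)$ be small. As long as $|h|\le\theta$, equation \eqref{eq:h} gives
\begin{equation}\label{eq:h2}
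\Box|h|^2\le-|\nabla h|^2+C|h|^2,\qquad \Box|\nabla h|^2\le-|\nabla^2h|^2+C(n)|\nabla h|^4+C .
\end{equation}
Hence $|h|\le C\vep$, which is less than $\theta$ if $\vep_0$ is small. Following Shi, put $\Psi=(\theta+|h|^2)|\nabla h|^2$. The cross term in $\Box\Psi$ is at most $\theta|\nabla^2h|^2+C(n)\theta|\nabla h|^4$, so
\begin{equation}\label{eq:Psi}
\Box\Psi\le-\Psi^2+C .
\end{equation}
Thus $t|\nabla h|^2\le C$. Interior $W^{2,p}$ and Schauder estimates on cylinders of size $\sqrt t$ give $|\nabla^jh|\le C_jt^{-j/2}$, so the solution continues to time $\tau$. Now regard \eqref{eq:h} as a homogeneous linear system for $h$. The Schauder estimates supply the factor $\vep$, and the bound on $\nabla W$ follows for small $\vep_0$.

(b) By \eqref{eq:h}, $\Box\nabla^jh$ is $O(\vep t^{-j/2})$ plus a sum of products of at least two derivatives of $h$, each of positive order, with total order $j+2$. By (a),
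\begin{equation}\label{eq:boxj}
t^{j/2}|\Box\nabla^jh|\le C(\cE_0+\vep)\qquad(0\le j\le3).
\end{equation}
Consequently
\[
\Box(t^j|\nabla^jh|^2)\le jt^{j-1}|\nabla^jh|^2-t^j|\nabla^{j+1}h|^2+C\vep\cE_0+C\vep^2 .
\]
Let $a_j=2\cdot4^{3-j}$ and $u_0=\sum_{j=0}^3a_jt^j|\nabla^jh|^2$. For small $\vep_0$ we obtain
\begin{equation}\label{eq:u0}
u_0\le C\vep^2,\qquad|\nabla u_0|\le C\vep\sqrt{\cE_0},\qquad\Box u_0\le-\cE_0+C\vep^2 .
\end{equation}

The term $Bv$ in \eqref{eq:v} is linear in $\nabla^2h$, so it is not bounded by $\cE_0|v|$. We remove it by setting $z=v-tBv$. From (a) and \eqref{eq:boxj},
\[
t|B|\le C\vep,\qquad \sqrt t\,|B|+t|\nabla B|\le C\sqrt{\cE_0},\qquad t|\Box B|\le C(\cE_0+1).
\]
Thus $|z-v|\le C\vep|v|$ and $|\nabla z-\nabla v|\le C\vep|\nabla v|+C\sqrt{\cE_0}|v|$. Moreover
\[
\Box z=(\Box v-Bv)-tB\,\Box v-t(\Box B)v+2t\fg^{ab}\nabla_aB\,\nabla_bv
\]
has norm at most $C\sqrt{\cE_0}|\nabla z|+C(\cE_0+1)|z|$. Hence, with a controlled constant $C_1$,
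\begin{equation}\label{eq:z}
\Box|z|^2\le-|\nabla z|^2+C_1(\cE_0+1)|z|^2 .
\end{equation}
Put $\xi=(C_1+1)u_0+2\log w$. Then $|\nabla\xi|^2\le C\vep^2\cE_0+C_w$, and \eqref{eq:u0} and \eqref{eq:z} give
\[
\Box(e^\xi|z|^2)\le\big(-\cE_0+C|\nabla\xi|^2+C_w\big)e^\xi|z|^2\le C_w'e^\xi|z|^2
\]
if $\vep_0$ is small, independently of $w$. This proves the case $j=0$ for bounded weights. For general $w$, use $w/(1+w/R)$ and let $R\to\infty$. Interior Schauder estimates for \eqref{eq:v} give the cases $j\ge1$.

(c) Now $|\nabla^jv|\le C\vep t^{-j/2}$, and \eqref{eq:z} implies $2\Box|z|^2\le-|\nabla v|^2+C\vep^2(\cE+1)$. For $j=1,2$, the tensor $\Box\nabla^jv$ is the sum of $v*\nabla^{j+2}h$, of terms $O(\vep t^{-j/2})$, and of products of at least two derivatives of $h$ or $v$, each of positive order, with total order $j+2$. Since
\[
t^j|\nabla^jv||\nabla^{j+2}h|=t^{(j-1)/2}|\nabla^jv|\cdot t^{(j+1)/2}|\nabla^{j+2}h|\le\cE,
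\]
we get $\Box(t^j|\nabla^jv|^2)\le jt^{j-1}|\nabla^jv|^2-t^j|\nabla^{j+1}v|^2+C\vep\cE+C\vep^2$. Hence
\[
u=2u_0+2a_0|z|^2+a_1t|\nabla v|^2+a_2t^2|\nabla^2v|^2
\]
has the required properties.
\end{proof}

For $\beta\in\mathbb R$ and a time-dependent tensor $y$, write
\[
y\in S^\beta\qquad\text{if}\qquad|\nabla^jy|\le C_j\,t^{-(j-\beta)_+/2}\quad\text{for all }j\ge0 .
\]
Our tensors are smooth to begin with. The content of this notation is that the $C_j$ depend only on $s$, $K$, $w$, $\tau$ and bounds for the background metrics. It makes no difference whether $\gbar(t)$ or $\gtil$ is used. By the Leibniz rule,
\begin{equation}\label{eq:rules}
\nabla S^\beta\subset S^{\beta-1},\qquad S^\beta\otimes S^{\beta'}\subset S^{\min(\beta,\beta',\beta+\beta')},
\end{equation}
and $S^\beta$ is preserved by smooth functions if $\beta\ge0$. From now on $\sigma=\min(s,1/2)$. For $s<1$ on closed manifolds, bounds on $h$ of the following kind appear in \cite{Chow}.

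\begin{prop}\label{prop:Cs}
In Proposition \ref{prop:C0}, suppose also that $\|g\|_s\le K$ and $\|wv(0)\|_s\le1$, where $s>0$ is not an integer. Then
\[
\fg,\ wv\in S^s,\qquad W,\ w\dot W\in S^{s-1},\qquad \partial_t\fg,\ \partial_t(wv)\in S^{s-2}.
\]
\end{prop}

\begin{proof}
By \eqref{eq:h}, \eqref{eq:v} and \eqref{eq:rules}, it is enough to prove that $h,wv\in S^s$. Both lie in $S^0$, so only small times matter.

We first show that $h\in S^\sigma$. For small $r$, put $y=h-J_rh(0)$ on $[0,r^2]$. By \eqref{eq:moll} and \eqref{eq:h}, $|y|\le3\theta$ and $|\Box y|\le C(n)|\nabla y|^2+Cr^{\sigma-2}$. Since $\theta$ is small,
\[
\Box|y|^2\le Cr^{-2}(|y|^2+r^{2\sigma}),
\]
and hence $|y|\le Cr^\sigma$. On $[r^2/2,r^2]$ we have $\Box y=\nabla h*\nabla y+f$ with $|\nabla^jf|\le C_jr^{\sigma-2-j}$. The Schauder estimates and \eqref{eq:moll} give $|\nabla^jh(r^2)|\le C_jr^{\sigma-j}$ for $j\ge1$, as required.

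Next we prove the following claim. \emph{Let $0\le\beta<\beta'\le\beta+\sigma$, where $\beta'=k+\alpha$ and $0<\alpha<1$. If $h\in S^{\max(\beta,\sigma)}$, $y\in S^\beta$, $\|y(0)\|_{\beta'}\le C$ and $\Box y\in S^{\beta'-2}$, then $y\in S^{\beta'}$.}

Put $Y=\nabla^ky$. Apart from curvature terms of lower order, $\Box Y-\nabla^k\Box y$ consists of the terms $\nabla^i\fg^{-1}*\nabla^{k+2-i}y$ with $1\le i\le k$. By \eqref{eq:rules} these lie in $S^{\beta+\sigma-k-2}$. Thus $\Box Y\in S^{\alpha-2}$, and
\[
|\Box(Y-J_rY(0))|\le C(t^{\alpha/2-1}+r^{\alpha-2}).
\]
The maximum principle gives $|Y-J_rY(0)|\le Cr^\alpha$ on $[0,r^2]$. As before, the Schauder estimates give $Y\in S^\alpha$. Derivatives of $y$ of order less than $k$ are already bounded, because $k-1<\beta$. This proves the claim.

If $h\in S^\beta$ with $\beta\ge\sigma$, then $\Box h\in S^{\min(\beta-1,2\beta-2)}\subset S^{\beta+\sigma-2}$. Finitely many applications of the claim give $h\in S^s$. Then $y=wv$ solves $\Box y=b_1*\nabla y+b_0*y$ with $b_1\in S^{s-1}$ and $b_0\in S^{s-2}$. If $y\in S^\beta$ with $\beta\geq 0$, it follows that $\Box y\in S^{\min(s,\beta+\sigma)-2}$. Starting from $\beta=0$, the claim gives $y\in S^s$.
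\end{proof}

\subsection{Removing the gauge}
In this subsection $\nabla$ and $|\cdot|$ refer to $\gtil$, and the dependence on $t$ need only be piecewise smooth. Part (b) of the next lemma is a form of the trace method in interpolation theory \cite[Chapter 1]{Lunardi}.

\begin{lemma}\label{lem:transport}
Let $s>0$ be a noninteger and $0<T\le\tau$. The following hold with constants independent of $T$.
\begin{enumerate}
\item[(a)] Suppose that $\partial_ty=\nabla_Wy+by+f$ on $(0,T]$, where $W\in S^{s-1}$ and $b,f\in S^{s-2}$. If $|\nabla^jy(T)|\le C_jT^{-(j-s)_+/2}$ for all $j$, then $y\in S^s$.
\item[(b)] If $f\in S^{s-2}$, then $\|\int_0^Tf\,dt\|_s\le C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We bound $\nabla^jy$ by induction on $j\ge0$. The tensor $(\partial_t-\nabla_W)\nabla^jy$ is the sum of $\nabla^jf$ and of terms bounded by $C|\nabla^ib'||\nabla^ly|$, where $i+l\le j$ and $b'$ is one of $b$, $W$, $\nabla W$. Each such $b'$ is in $S^{s-2}$. Since $(i+2-s)_++(l-s)_+\le(j+2-s)_+$, the inductive hypothesis gives
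\[
|(\partial_t-\nabla_W)\nabla^jy|\le Ct^{\sigma/2-1}|\nabla^jy|+Ct^{-(j+2-s)_+/2}.
\]
The coefficient $t^{\sigma/2-1}$ is integrable. Apply Gronwall's inequality backward from $T$ along the integral curves of $-W$. Because $j\ne s$, we obtain
\[
|\nabla^jy(t)|\le CT^{-(j-s)_+/2}+C\int_t^Tr^{-(j+2-s)_+/2}\,dr\le Ct^{-(j-s)_+/2}.
\]

(b) Write $s=k+\alpha$. The derivatives of $f$ of order at most $k$ are $O(t^{\alpha/2-1})$, hence integrable. The oscillation of $\int_0^T\nabla^kf\,dt$ along a geodesic of length $\ell$ is at most
\[
C\int_0^{\ell^2}t^{\alpha/2-1}\,dt+C\ell\int_{\ell^2}^\infty t^{(\alpha-3)/2}\,dt\le C\ell^\alpha .\qedhere
\]
\end{proof}

\begin{prop}\label{prop:ungauge}
Let $(\fg,W)$ be a family of solutions of $\partial_t\fg=-2\Rc(\fg)+\cL_W\fg$ on $[0,\tau]$, depending smoothly on $\lambda$ and satisfying the conclusions of Proposition \ref{prop:Cs}. Then $g(T)=\phi_T^*\fg(T)$ satisfies, for all $T\in[0,\tau]$,
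\[
\|g(T)-g(0)\|_s+\|w(\dot g(T)-\dot g(0))\|_s\le C,\qquad\|g(T)-g(0)\|_0\le CT^{\sigma/2}.
\]
\end{prop}

\begin{proof}
Put $m(t)=(\phi_T\circ\phi_t^{-1})^*\fg(T)$. Then
\[
\partial_tm=\cL_Wm,\qquad m(T)=\fg(T),\qquad m(0)=g(T).
\]
By Lemma \ref{lem:transport}(a), $m\in S^s$, and so $\partial_tm\in S^{s-2}$. Differentiating in $\lambda$ gives
\[
\partial_t(w\dot m)=\cL_W(w\dot m)-(W\log w)\,w\dot m+w\cL_{\dot W}m,\qquad \dot m(T)=v(T).
\]
The last term of the equation is made of contractions of $w\dot W\otimes\nabla m$ and $w\nabla\dot W\otimes m$, so it lies in $S^{s-2}$ by \eqref{eq:rules}. Hence $w\dot m\in S^s$ and $\partial_t(w\dot m)\in S^{s-2}$. Finally,
\begin{equation}\label{eq:formula}
g(T)-g(0)=\int_0^T\partial_t(\fg-m)\,dt .
\end{equation}
The integrand is $O(t^{\sigma/2-1})$, which gives the second estimate. For the first, apply Lemma \ref{lem:transport}(b) to \eqref{eq:formula} and to $w$ times its $\lambda$-derivative.
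\end{proof}

\subsection{Rough initial metrics and uniqueness}\label{sec:rough}
We first choose a gauge near an arbitrary $g_0\in\cM^0$. The condition $\sup|h(0)|\le\vep_0$ is invariant under parabolic rescaling. Rescaling a sufficiently short interval $[0,t_1]$ to $[0,1]$ makes any finite number of curvature derivatives of a regular flow less than $1$. On such an interval, a controlled smallness threshold can therefore be taken to depend only on $n$.

Choose $\gbar(0)\in\cM^\infty$ within half of this threshold from $g_0$, and then choose $t_1$. Proposition \ref{prop:C0} applies on $[0,t_1]$ to all $g\in\cM^\infty$ in a $\cC^0$ ball about $g_0$. Integrating part (b) along line segments shows that $g\mapsto\fg(t)$ is Lipschitz in $\cC^0$, uniformly in $t$, and Lipschitz from $\cC^0$ to each $\cC^j$ for $t>0$. So this map extends to the elements of $\cM^0$ in the ball. In particular, $g_0$ determines a metric $\fg_0(t_1)\in\cM^\infty$.

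Define $T_{\max}(g_0)$ to be the maximal time of the regular flow that equals $\fg_0(t_1)$ at time $t_1$. If $t_1<\tau<T_{\max}(g_0)$, use this flow as the reference on $[t_1,\tau]$. After shrinking the ball, we obtain a pair $(\fg,W)$ on all of $[0,\tau]$ for each $g$ in it, where $W$ may jump at $t_1$. Let $\Ci$ be half the radius of the ball. The data $\fg(t_1)$ and $wv(t_1)/\|wv(0)\|_0$ are bounded in every $\cC^j$. By Proposition \ref{prop:Cs} with large exponents, such bounds persist on $[t_1,\tau]$. Hence the conclusions of that proposition hold on all of $[0,\tau]$ whenever its hypotheses hold at time $0$.

For smooth data, put $Z_t=\dot\phi_t\circ\phi_t^{-1}$. Along the integral curves of $-W$, its covariant time derivative is $-\nabla_ZW-\dot W$. By Proposition \ref{prop:C0},
\begin{equation}\label{eq:Z}
|Z_t|\le C\|v(0)\|_0\int_0^t(t/r)^{1/4}r^{-1/2}\,dr\le C\sqrt t\,\|v(0)\|_0 .
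\end{equation}
So $g\mapsto\phi_t$ is Lipschitz for the uniform distance, and it too extends to $\cM^0$. The limiting maps are surjective, being uniform limits of diffeomorphisms with bounded displacement. The function
\[
d_{g,t}(x,x')=\dist_{\fg(t)}(\phi_t(x),\phi_t(x'))
\]
is jointly continuous in $(g,t)$, and equals $\dist_{g(t)}(x,x')$ for $g\in\cM^\infty$. It is therefore independent of the gauge, and $(M,\fg(t))$ is the metric quotient of $(M,d_{g,t})$. By the Myers--Steenrod theorem, the pairs $(\fg(t),\phi_t)$ arising from two gauges differ by a smooth isometry when $t>0$. Thus $T_{\max}$ is well defined on $\cM^0$, has its usual meaning on $\cM^\infty$, and exceeds $\tau$ throughout the ball.

\begin{lemma}\label{lem:unique}
If $g(t)$ is any Ricci flow with $g(0)=g_0\in\cM^0$, then $\dist_{g(t)}=d_{g_0,t}$ for all small $t>0$.
\end{lemma}

\begin{proof}
Write $g(t)=\psi^*\widehat g(t)$. Choose smooth diffeomorphisms $\psi_j\to\psi$, so close to $\psi$ in the Whitney $C^1$ topology that $\gamma_j=\psi_j^*\widehat g(1/j)$ tends uniformly to $g_0$. The metrics $\gamma_j$ are smooth, complete and of bounded curvature, but need not lie in $\cM^\infty$.

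Fix a large $j$. As $r\to0$, the gauged flows of $J_r\gamma_j$ on $[0,t_1]$ subconverge to a solution $\fg_j$. The convergence is locally smooth up to $t=0$. Indeed, $J_r\gamma_j\to\gamma_j$ locally smoothly, so \eqref{eq:Psi} with a cutoff function bounds $\nabla h$ locally up to $t=0$, and local parabolic estimates then bound the higher derivatives. Hence $\phi_{j,t}^*\fg_j(t)$ is a smooth complete Ricci flow from $\gamma_j$ with $|\Rm|\le C/t$.

By \cite[Theorem 3.1]{Chen}, a smooth complete Ricci flow with $|\Rm|\le C/t$ and bounded initial curvature has bounded curvature. By \cite{CZ}, then,
\[
\phi_{j,t}^*\fg_j(t)=\psi_j^*\widehat g(t+1/j).
\]
The Lipschitz bounds above, applied to $J_r\gamma_j$ and $J_rg_0$, show that $\fg_j(t)$ and $\phi_{j,t}$ converge uniformly to the metric and map belonging to $g_0$. Take distance functions and let $j\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
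For $g_1,g_2\in\cM^\infty$, apply Propositions \ref{prop:Cs} and \ref{prop:ungauge} along the segment joining them. Since $\dot g(t)$ is linear in $\dot g(0)$, we get $\|w\dot g(t)\|_s\le C\|w(g_1-g_2)\|_s$. Integration in $\lambda$ gives \eqref{eq:main}. The same propositions bound $\|g_i(t)\|_s$.

Now approximate $g\in\cM^s$ by $J_rg$. The associated vector fields satisfy $\|W\|_1\le Ct^{\sigma/2-1}$ uniformly in $r$, and converge in $\cC^\infty$ for each $t>0$. So they converge in $L^1([0,\tau];\cC^1)$. Their flows therefore converge locally in $C^1$ to $C^1$ diffeomorphisms $\phi_t$, and the Ricci flows converge locally uniformly to $g(t)=\phi_t^*\fg(t)$. H\"older norms are lower semicontinuous under this convergence, so all the estimates persist, including $\|g(t)-g\|_0\le Ct^{\sigma/2}$. For $t>0$ the map $\phi_t\circ\phi_{t_1}^{-1}$ is smooth. Hence $g(t)$ is a Ricci flow, with $\psi=\phi_{t_1}$.

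A continuous metric is determined by its distance function. By Lemma \ref{lem:unique}, any two Ricci flows $\psi^*\widehat g(t)$ and $\psi'^*\widehat g'(t)$ from $g_0$ agree for small $t$. Then $\psi'\circ\psi^{-1}$ is an isometry between smooth metrics, so it is smooth, and by \cite{CZ} the flows agree as long as both exist. Neither can reach a finite $T_{\max}(g_0)$, where the curvature becomes unbounded.
\end{proof}

\section{Integer exponents}
For integer $s$, the integrals in Lemma \ref{lem:transport} diverge logarithmically. The next theorem shows that the divergence is real.

\begin{theorem}[Ill-posedness in $\cC^k$]\label{thm:ill}
Let $k\ge0$ be an integer.
\begin{enumerate}
\item[(a)] Let $g_0\in\cM^\infty$, $0<\tau<T_{\max}(g_0)$, and let $U\subset M$ be open and nonempty. There are $g_j\in\cM^\infty$, equal to $g_0$ outside $U$, with $T_{\max}(g_j)>\tau$ and
\[
\|g_j-g_0\|_k\to0,\qquad\inf_{\tau/2\le t\le\tau}\|g_j(t)\|_{\cC^k(U)}\to\infty .
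\]
\item[(b)] The following holds for all $g$ in a residual subset of $\cM^k$. If $k\ge1$, then for every $t\in(0,T_{\max}(g))$ the tensor $g(t)$ is not $C^k$ on any nonempty open set. If $k=0$, no Ricci flow of continuous metrics starts at $g$.
\end{enumerate}
\end{theorem}

Part (a) also rules out the spaces $\cC^{k-1,1}$. At the critical exponent $k=0$ there is the following substitute for Theorem \ref{thm:main}. Put $\|y\|_{L^p_{\mathrm{ul}}}=\sup_x\big(\fint_{B(x,1)}|y|^p\big)^{1/p}$.

\begin{theorem}[The critical exponent]\label{thm:crit}
Let $g_0\in\cM^0$ and $\tau<T_{\max}(g_0)$.
\begin{enumerate}
\item[(a)] For each $p\in[1,\infty)$ there are $\Ci,\Cf>0$ such that all $g_1,g_2\in\cM^\infty$ with $\|g_i-g_0\|_0\le\Ci$ satisfy
\[
\|g_1(t)-g_2(t)\|_{L^p_{\mathrm{ul}}}\le\Cf\|g_1-g_2\|_0,\qquad0\le t\le\tau .
\]
So the solution map has a unique locally Lipschitz extension from $\{g\in\cM^0:T_{\max}(g)>\tau\}$ to $C([0,\tau];L^p_{\mathrm{ul}})$. For $t>0$ it has the form $g(t)=\psi^*\widehat g(t)$, where $\widehat g(t)$ is a smooth complete Ricci flow and $\psi\in W^{1,p}_{\mathrm{loc}}$ for all $p<\infty$.
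\item[(b)] If $g_0\in\cM^\infty$, there are $c,C>0$ such that all $g_1\in\cM^\infty$ with $0<\|g_1-g_0\|_0\le c$ satisfy
\[
\fint_{B(x,1)}\exp\left(\frac{c\,|\log(g_0(t)^{-1}g_1(t))|}{\|g_1-g_0\|_0}\right)\le C,\qquad x\in M,\quad0\le t\le\tau .
\]
\end{enumerate}
\end{theorem}

\subsection{Norm inflation}
We show that a perturbation on a very small annulus changes a $k$th derivative of $g(t)$ at its center by a definite amount. We then use many annuli.

Let $G$ be the fundamental solution of $-\Delta$ on $\mathbb R^n$, and put $H(y)=(\partial_1^{k+2}G)(-y)$. This function is homogeneous, not identically zero, and even in $y_2,\dots,y_n$. If $k=0$, it is also even in $y_1$. Take a nonzero radial bump function $\chi\ge0$ supported in $\{1/2<|y|<1\}$, and set
\[
f=-\frac{\chi H}{\int\chi H^2},\qquad V=f\,(dy_1^2-dy_2^2).
\]
The linearized DeTurck vector field of $e^{t\Delta}V$ is $W_{\mathrm{lin}}=(\partial_1e^{t\Delta}f,-\partial_2e^{t\Delta}f,0,\dots,0)$. Away from the origin, the time integral of a derivative of the heat kernel is the same derivative of $G$. Using parity in $y_2$ for the second component, we find
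\begin{equation}\label{eq:lin}
-\int_0^\infty\partial_1^{k+1}W_{\mathrm{lin}}(0,t)\,dt=e_1 .
\end{equation}

\begin{lemma}\label{lem:step}
There is $\delta_0(n,k)>0$ with the following property for $0<\delta\le\delta_0$. Let $\gbar(t)$ be a regular flow on $[0,\tau]$, and let $x$ be local coordinates in which $\gbar(0)$ is the identity matrix at $x=0$. For small $r$, the Ricci flow $g_r(t)$ of $\gbar(0)+\delta r^kV_{ab}(x/r)\,dx^adx^b$ exists on $[0,\tau]$. As $r\to0$, the following limits hold at $x=0$, uniformly for $t\in[\tau/2,\tau]$. If $k\ge1$, then
\[
g_r(t)_{11}\to\gbar(t)_{11},\qquad\partial_1^kg_r(t)_{11}\to\partial_1^k\gbar(t)_{11}+2\delta\,\gbar(t)_{11}.
\]
If $k=0$, then $g_r(t)_{11}\to\Lambda^2\gbar(t)_{11}$, where $\Lambda>1$ depends only on $n$ and $\delta$.
\end{lemma}

\begin{proof}
Use $\gbar$ as the reference flow. Constants may depend on $\gbar$, but not on $r$ or $\delta$. We claim that
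\begin{equation}\label{eq:decay}
|\nabla^jh|\le C_j\,\delta\,r^{k+1/8}(r^2+t)^{-1/16-j/2}\qquad\text{on }M\times[0,\tau].
\end{equation}
By the scaling argument in Section \ref{sec:rough}, Proposition \ref{prop:C0} applies on a short interval $[0,t_0]$ with $\delta_0$ independent of $\gbar$. We may assume that the matrix $a=(\fg^{ab})$ has eigenvalues in $[1/2,2]$ for $|x|\le R$ and $t\le t_0$. Put $\varrho=r^2+t$ and $\Theta=\varrho^{-1/8}e^{-|x|^2/(8\varrho)}$. If $R$ is small, then on this region
\[
\frac{\Box\Theta}{\Theta}\ge\frac{2\tr a-1-C|x|}{8\varrho}+\frac{2|x|^2-a(x,x)}{16\varrho^2}\ge0 .
\]
For a fixed cutoff $\zeta$ supported in $\{|x|<R\}$ and equal to $1$ near $0$, we get $\Box(\zeta\Theta)\ge-C$. By \eqref{eq:h2} and the maximum principle,
\[
|h|^2\le C\delta^2r^{2k+1/4}(\zeta\Theta+Ct)\qquad(t\le t_0).
\]
In particular $h(t_0)\to0$ as $r\to0$, so Proposition \ref{prop:C0} continues the solution to time $\tau$. This gives \eqref{eq:decay} for $j=0$. For $j\ge1$ and $t\ge r^2$, apply Proposition \ref{prop:C0}(a) starting at time $t/2$. For $t\le r^2$, rescale all metrics and time by $r^{-2}$. The backgrounds then have uniform bounds, and $h(0)$ is $O(\delta r^k)$ in every $\cC^s$. Proposition \ref{prop:Cs}, applied along the segment from $0$ to $h(0)$, completes the proof of \eqref{eq:decay}.

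It follows that $\fg(t)\to\gbar(t)$ smoothly on $[\tau/2,\tau]$, and that for $S\ge0$
\begin{equation}\label{eq:tails}
\int_0^\tau\|W\|_k\,dt\le Cr^{1/8},\qquad\int_{Sr^2}^\tau\|W\|_{k+1}\,dt\le C(1+S)^{-1/16}.
\end{equation}
So near the origin, $\phi_t\to\mathrm{id}$ in $C^k$ and $\phi_t$ is bounded in $C^{k+1}$. Also by \eqref{eq:decay}, the components $h_r(y,t)=r^{-k}h(ry,r^2t)$ subconverge locally smoothly on $\mathbb R^n\times[0,\infty)$, and every limit has bounded derivatives of all orders.

Suppose that $k\ge1$. The nonlinear terms in the rescaled equation \eqref{eq:h} tend to zero, so the limit is $\delta e^{t\Delta}V$. Hence $r^{1-k}W(ry,r^2t)\to\delta W_{\mathrm{lin}}$, and $\phi_{r^2t}(0)=o(r)$ for bounded $t$. Differentiating the equation for $\phi_t$ gives
\[
\partial_t\partial_1^{k+1}\phi_t=-(\partial^{k+1}W\circ\phi_t)(\partial_1\phi_t,\dots,\partial_1\phi_t)+O(\|W\|_k).
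\]
Integrate at $x=0$, splitting the integral at $Sr^2$. Let $r\to0$ and then $S\to\infty$. By \eqref{eq:lin} and \eqref{eq:tails}, $\partial_1^{k+1}\phi_t(0)\to\delta e_1$ uniformly on $[\tau/2,\tau]$. The stated limits follow from
\begin{equation}\label{eq:g11}
g_r(t)_{11}=(\fg_{ab}\circ\phi_t)\,\partial_1\phi_t^a\,\partial_1\phi_t^b .
\end{equation}

Suppose that $k=0$. The limit $h^\delta$ now solves \eqref{eq:h} on Euclidean space with initial value $\delta V$. Solutions with bounded derivatives are unique, by the maximum principle for the squared norm of a difference. So $h^\delta$ does not depend on $\gbar$ or on the subsequence, and it is invariant under the coordinate reflections. Its vector field $W^\delta$ therefore vanishes at the origin and has diagonal derivative there. Splitting time as before, we obtain
\[
\partial_1\phi_t(0)\to\Lambda e_1,\qquad\log\Lambda=-\int_0^\infty\partial_1(W^\delta)^1(0,t)\,dt .
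\]
By \eqref{eq:decay}, $|\partial^jh^\delta|\le C_j\delta(1+t)^{-1/16-j/2}$. Thus $h^\delta/\delta\to e^{t\Delta}V$ as $\delta\to0$, and dominated convergence and \eqref{eq:lin} give $\delta^{-1}\log\Lambda\to1$. So $\Lambda>1$ if $\delta_0$ is small, and \eqref{eq:g11} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ill}]
(a) Take $g_0$-normal coordinates at a point of $U$, and fix $\delta\le\delta_0$. Apply Lemma \ref{lem:step} successively $l$ times, with radii $r_1\gg\dots\gg r_l$, each time taking $\gbar$ to be the flow produced by the previous step. This is allowed because the initial metric is never changed at the origin and $\delta_0$ does not depend on $\gbar$. The perturbations have disjoint supports, so the final metric $g$ satisfies $\|g-g_0\|_k\le C\delta$ with $C$ independent of $l$.

Let $c_0>0$ be the minimum of $g_0(t)_{11}(0)$ on $[\tau/2,\tau]$. If $k=0$, choose the radii so that each step multiplies this component by at least $\Lambda$. If $k\ge1$, choose them so that it stays above $3c_0/4$, while each step increases its derivative $\partial_1^k$ by at least $\delta c_0$. Now take $\delta\to0$ and $l\to\infty$ sufficiently fast.

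(b) Let $\tau>0$ be rational, let $L\in\mathbb N$, and let $U$ belong to a countable base of precompact coordinate balls. In the open set $\{g\in\cM^k:T_{\max}(g)>\tau\}$, consider those $g$ for which, at some $t\in[\tau/2,\tau]$,
\[
\partial^{k-1}g(t)\text{ is $L$-Lipschitz on }U\quad(k\ge1),\qquad d_{g,t}\le L\dist_{\gtil}\text{ on }U\times U\quad(k=0).
\]
This set is relatively closed, by Theorem \ref{thm:main} with $s=k-1/2$ or by the continuity of $d_{g,t}$. It has empty interior, by (a) and the density of $\cM^\infty$. The union of these countably many sets is thus meager. A metric outside the union has the stated property; for $k=0$ this uses Lemma \ref{lem:unique}.
\end{proof}

\subsection{Continuous initial metrics}
For continuous data we only know that $|\nabla W|\le C\vep/t$, which gives no bound on $d\phi_T$. We use instead that $\nabla W$ is a derivative. After an integration by parts only quadratic terms remain, and they are absorbed by the function $u$ of Proposition \ref{prop:C0}(c). This is in the spirit of Bellman function proofs of the John--Nirenberg inequality, and $u$ takes the place of the Carleson measure bound in \cite{KL}.

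Fix a regular reference flow and $T\in(0,\tau]$. Put $\gamma=\gbar(T)$, and let $D$ be its connection. Norms, balls and volumes now refer to $\gamma$.

\begin{prop}\label{prop:JN}
There are controlled $c,C>0$ with the following property. Let $q\ge1$ be an integer, and suppose that $g\in\cM^\infty$ and $\sup|h(0)|,\ \sup|v(0)|\le\vep\le c/q$. Then the endomorphisms $A_0=\gamma^{-1}\phi_T^*\gamma$ and $Q_0=\phi_T^*(DZ_T)$ satisfy
\[
\fint_{B(x,1)}\Big(\tr A_0^q+\tr A_0^{-q}+(1+|Q_0|^2)^q\Big)\le C\qquad\text{for all }x\in M.
\]
\end{prop}

\begin{proof}
All constants below are controlled, and in particular independent of $q$. By Proposition \ref{prop:C0} and the formulas for $W$ and $\dot W$,
\begin{equation}\label{eq:Wb}
\sum_{j\le3}t^{j/2}|D^jW|+\sum_{j\le2}t^{j/2}|D^j\dot W|\le C\sqrt\cE\le C\vep t^{-1/2}.
\end{equation}

\emph{Step 1: transported quantities.} Let $\cT=\partial_t-\cL_W$, so that $\partial_t\phi_t^*y=\phi_t^*\cT y$. By \eqref{eq:Wb},
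\begin{equation}\label{eq:TD}
|(\partial_t-D_W)y-\cT y|\le C\vep t^{-1}|y| .
\end{equation}
Put $m=(\phi_T\circ\phi_t^{-1})^*\gamma$, with connection $\widehat D$. Since $\cT m=0$, the operators $\cT$ and $\widehat D$ commute. Let $Y$ be the vector field with $\cT Y=\dot W$ and $Y(T)=0$. Variation of constants gives $Y(0)=-\int_0^T\phi_t^*\dot W\,dt=\phi_T^*Z_T$. Define
\[
A=\gamma^{-1}m,\qquad Q=\widehat DY,\qquad N=\widehat D-D,\qquad N_1=\widehat DN,\qquad N_2=\widehat DQ .
\]
Then $A(0)=A_0$ and $Q(0)=Q_0$. At time $T$, $A$ is the identity and the other four tensors vanish. Also
\[
\cT Q=\widehat D\dot W,\qquad\cT N=\cL_WD=D^2W+\Rm(\gamma)*W,\qquad\cT N_1=\widehat D\,\cT N,\qquad\cT N_2=\widehat D^2\dot W .
\]
Integrating backward with \eqref{eq:Wb} and \eqref{eq:TD}, we get
\[
|N(t)|\le C\vep\int_t^T(r/t)^{C\vep}r^{-3/2}\,dr\le C\vep t^{-1/2}.
\]
Since $\widehat D^2\dot W=D^2\dot W+N*D\dot W+N_1*\dot W+N*N*\dot W$, it follows that
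\begin{equation}\label{eq:TN}
t|\cT N|+t^{3/2}|\cT N_1|\le C\sqrt\cE,\qquad t|\cT N_2|\le C\sqrt\cE+C\sqrt t\,|N_1| .
\end{equation}

\emph{Step 2: the integrand.} Put $F=\tr A^q+\tr A^{-q}+(1+|Q|^2)^q$ and $\cN=|N|+|N_2|$. In a $\gamma$-orthonormal frame,
\begin{align*}
D_aA&=AN_a+N_a^{\top}A,&(\partial_t-D_W)A&=A\,DW+(DW)^{\top}A,\\
DQ&=N_2+N*Q,&(\partial_t-D_W)Q&=DW*Q+D\dot W+N*\dot W,
\end{align*}
where $N_a$ is the matrix of $N(e_a,\cdot)$. In the product rule for $D(A^{\pm q})$, every term contains exactly $q$ factors $A^{\pm1}$ and one factor $N_a$ or $N_a^\top$. Therefore $|D(A^{\pm q})|\le Cq|N|\tr A^{\pm q}$. We find
\[
(\partial_t-D_W)F=\langle P_1,DW\rangle+\langle P_2,D\dot W+N*\dot W\rangle,
\]
with $P_1=2q(A^q-A^{-q})+q(1+|Q|^2)^{q-1}Q*Q$ and $P_2=2q(1+|Q|^2)^{q-1}Q$. These tensors satisfy $|P_i|\le CqF$ and $|DP_i|\le Cq^2F\cN$. Thus
\begin{equation}\label{eq:F1}
|DF|\le CqF\cN,\qquad|(\partial_t-D_W)F|\le Cq\vep t^{-1}F .
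\end{equation}
Moving the derivatives off $W$ and $\dot W$, we also get
\begin{equation}\label{eq:F2}
\partial_tF=\Div X+f,\qquad|X|\le CqF\sqrt\cE,\qquad|f|\le Cq^2F\cN\sqrt\cE .
\end{equation}

Let $\eta=e^{-\kappa\dist(x,\cdot)}$. For a large controlled $\kappa$, volume comparison gives $\int_M\eta\le C\operatorname{vol}B(x,1)$. Write $\iint$ for integration over $M\times[0,T]$, and put
\[
\omega=\eta F,\qquad I=\sup_{0\le t\le T}\int_M\omega,\qquad E=\iint\omega\,\cE .
\]
Because the data are in $\cC^\infty$, all the tensors above are bounded. Hence $I$ and $E$ are finite, and the integrations by parts below are justified.

\emph{Step 3: a Hardy inequality.} Let $y(T)=0$ and $i\in\{0,1\}$. If $q\vep$ is small, \eqref{eq:Wb}, \eqref{eq:TD} and \eqref{eq:F1} give
\[
0=\iint(\partial_t-D_W-\Div W)\big(t^{i+1}\omega|y|^2\big)\ge\iint\omega\Big(\tfrac12t^i|y|^2-2t^{i+1}|y||\cT y|\Big).
\]
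Hence $\iint\omega t^i|y|^2\le16\iint\omega t^{i+2}|\cT y|^2$. Apply this to $N$ with $i=0$, to $N_1$ with $i=1$, and then to $N_2$ with $i=0$. By \eqref{eq:TN},
\begin{equation}\label{eq:Hardy}
\iint\omega\,\cN^2\le CE .
\end{equation}

\emph{Step 4: absorption.} Multiply the inequality $\cE\le-\Box u+C\vep^2$ by $\omega$ and integrate. Integration by parts, with \eqref{eq:F1}, \eqref{eq:F2} and the bounds on $u$, gives
\begin{align*}
\iint\omega\,\fg^{ab}\nabla_a\nabla_bu&\le C\vep\iint\omega\big(1+q\cN+\sqrt\cE\big)\sqrt\cE,\\
-\iint\omega\,\partial_tu&\le C\vep^2I+\iint\big(|D(u\eta)||X|+u\eta|f|\big)\\
&\le C\vep^2I+C\iint\omega\big(q\vep\sqrt\cE+q\vep^2+q^2\vep^2\cN\big)\sqrt\cE .
\end{align*}
By \eqref{eq:Hardy} and the Cauchy--Schwarz inequality, $E\le C\vep^2I+C\vep\sqrt{IE}+Cq\vep E$. So $E\le C\vep^2I$ if $q\vep$ is small.

Finally, integrate \eqref{eq:F2} against $\eta$ from $t$ to $T$. Since $F(T)=2n+1$,
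\[
I\le(2n+1)\int_M\eta+Cq\sqrt{IE}+Cq^2E\le(2n+1)\int_M\eta+Cq\vep I .
\]
For small $c$ we conclude that $I\le C\operatorname{vol}B(x,1)$. As $\eta\ge e^{-\kappa}$ on $B(x,1)$, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
By volume comparison, replacing unit balls by balls of another fixed radius, or $\gtil$ by a uniformly equivalent metric, changes only the constants.

(b) Take $\gbar=g_0(t)$, $v=0$, $\vep=\sup|h(0)|$ and $q=\lfloor c/\vep\rfloor$, with $c$ from Proposition \ref{prop:JN}. The metric $g_1(T)=\phi_T^*(\gamma+h(T))$ lies between $e^{-C\vep}\phi_T^*\gamma$ and $e^{C\vep}\phi_T^*\gamma$. So every eigenvalue $\nu$ of $\gamma^{-1}g_1(T)$ satisfies $e^{q|\log\nu|}\le C(\tr A_0^q+\tr A_0^{-q})$, and the proposition applies.

(a) Fix an integer $q\ge2p$. On a short interval, the threshold $c$ in Proposition \ref{prop:JN} depends only on $n$. In Section \ref{sec:rough} we may therefore choose $\gbar(0)$, then $t_1$, and then the ball about $g_0$, so that the proposition applies on $[0,t_1]$ throughout the ball, with $\vep=c/q$. By linearity and integration along segments, it is enough to bound $\dot g(t)$ in $L^p_{\mathrm{ul}}$ when $\sup|v(0)|\le\vep$.

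Put $T=\min(t,t_1)$ and write $g(t)=\phi_T^*y$. If $t\le t_1$, then $y=\fg(T)$. If $t>t_1$, then $y$ is the Ricci flow of $\fg(t_1)$ after time $t-t_1$. By Proposition \ref{prop:C0}, together with Theorem \ref{thm:main} for $s=3/2$ in the second case, $|y|+|\dot y|+\sqrt T|Dy|\le C$. Using \eqref{eq:Z}, we get
\[
|\dot g(t)|=\big|\phi_T^*(\dot y+D_{Z_T}y)+Q_0*\phi_T^*y\big|\le C(1+|Q_0|)\tr A_0 .
\]
Proposition \ref{prop:JN} bounds the right side in $L^p_{\mathrm{ul}}$. This proves the estimate, and the extension exists by density.

Similarly, $|d\phi_T|^2=\tr A_0$, and the covariant $\lambda$-derivative of $d\phi_T$ is $d\phi_T\circ Q_0$. Both are bounded in $L^{2p}_{\mathrm{ul}}$. So if smooth metrics converge uniformly to $g$, their maps $\phi_{t_1}$ converge uniformly and in $W^{1,2p}_{\mathrm{loc}}$ to a map $\psi$. For $t>0$, the metrics $(\phi_t\circ\phi_{t_1}^{-1})^*\fg(t)$ converge smoothly to a complete Ricci flow $\widehat g(t)$, and hence $g(t)=\psi^*\widehat g(t)$. The gauge depended on $p$, but changing it only composes $\psi$ with a smooth diffeomorphism. Thus $\psi\in W^{1,p}_{\mathrm{loc}}$ for every $p$.
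\end{proof}

\section{An application to convergence stability}
We now consider the normalized flow
\begin{equation}\label{eq:NRF}
\partial_tg=-2\big(\Rc(g)+(n-1)g\big),
\end{equation}
which differs from Ricci flow by a rescaling of the metric and of time. Equation \eqref{eq:h} acquires only the linear term $-2(n-1)h$, and the results of Section 2 remain valid.

Let $g_\infty\in\cM^\infty$ be a stationary point, and let $L$ be the linearization at $g_\infty$ of the gauged flow with reference metric $g_\infty$. Given a weight $w\ge1$, call $g_\infty$ \emph{$w$-stable} if there are $\alpha\in(0,1)$ and $c,C>0$ such that
\[
\|we^{tL}v\|_{2+\alpha}\le Ce^{-ct}\|wv\|_{2+\alpha}\qquad\text{whenever }wv\in\cC^\infty .
\]

\begin{theorem}\label{thm:conv}
Suppose that the solution of \eqref{eq:NRF} from $g_0\in\cM^\infty$ exists for all time and converges in $\cC^\infty$ to a $w$-stable metric $g_\infty$. There is $\delta>0$ with the following property. Let $s>0$ be a noninteger, and let $g_1,g_2\in\cM^s$ satisfy $\|w(g_i-g_0)\|_0\le\delta$ and $\|g_i\|_s\le K$. Then their normalized flows exist for all time and converge locally uniformly to metrics isometric to $g_\infty$, and
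\[
\sup_{t\ge0}\|w(g_1(t)-g_2(t))\|_s\le C(g_0,w,s,K)\,\|w(g_1-g_2)\|_s .
\]
\end{theorem}

\begin{proof}
Use $g_0(t)$ as the reference flow for all $t\ge0$. Proposition \ref{prop:C0} holds with uniform constants on all intervals of a given length. Choose $\ell\ge1$ so that $e^{\ell L}$ has norm at most $1/4$ for $\|w\cdot\|_{2+\alpha}$.

If $t$ is large and $\|h(t-1)\|_0$ is small, the coefficients of the linearized equation on $[t,t+\ell]$ are close to those of $L$, together with any fixed number of derivatives. The Schauder estimates for the difference of the two linear evolutions then give
\[
\|wv(t+\ell)\|_{2+\alpha}\le\tfrac12\|wv(t)\|_{2+\alpha}.
\]
Fix such a large time $T_0\geq 2$, and put $T_i=T_0+i\ell$. We claim that if $\delta'$ is small, then for all $g\in\cM^\infty$ with $\|w(g-g_0)\|_0\le\delta'$ the flow exists up to $T_i$, and
\[
\|wv(T_i)\|_{2+\alpha}\le C_02^{-i}\|wv(0)\|_0 .
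\]
For $i=0$ this is Proposition \ref{prop:C0}. If it holds up to index $i$, integration along the segment from $g_0$ to $g$ gives $\|wh(T_l)\|_0\le C_0\delta'2^{-l}$ for $l\le i$. Since $w\ge1$, Proposition \ref{prop:C0} continues the flow to $T_{i+1}$ with $\|h\|_0\le C\delta'$ throughout. The claim follows for $i+1$.

By Proposition \ref{prop:C0} again, $wh$ and $wv/\|wv(0)\|_0$ decay exponentially in every $\cC^j$ for $t\ge1$. So do $W$ and $w\dot W/\|wv(0)\|_0$. Now repeat the proof of Proposition \ref{prop:ungauge} for $T>1$, with $\|wv(0)\|_s\le1$. On $[1,T]$ the transport equations have exponentially decaying coefficients. Gronwall's inequality bounds $m$ and $w\dot m$ there in every $\cC^j$, independently of $T$, and their time derivatives decay exponentially. On $[0,1]$, Lemma \ref{lem:transport} applies with terminal time $1$. Formula \eqref{eq:formula} gives $\|w\dot g(T)\|_s\le C$ for all $T$, which proves the estimate for smooth data.

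For rough data, use the approximations $g_0+J_r(g_i-g_0)$, taking $\delta$ to be a small multiple of $\delta'$. Finally, $\|W\|_1$ is integrable on $(0,\infty)$, so $\phi_t$ converges to a $C^1$ diffeomorphism $\phi_\infty$, and $g_i(t)\to\phi_\infty^*g_\infty$.
\end{proof}

Now let $(M,\gtil)$ be the Poincar\'e ball of dimension $n\ge3$, with boundary defining function $\rho$. Hyperbolic space is $w$-stable for $w=\cosh^\mu\dist(0,\cdot)$, $0<\mu<n-1$; see \cite[Proposition 3.2 and Corollary 3.3]{BGIM}.

Let $g_\star$ be a smoothly conformally compact, asymptotically hyperbolic, rotationally symmetric metric whose sectional curvatures tangent to the orbits are negative. Bahuaud and Woolgar \cite[Theorem 1.2]{BW} proved that its normalized flow exists for all time, and that its sectional curvatures tend to $-1$ uniformly at an exponential rate. By Shi's estimates and interpolation, all derivatives of $\Rc+(n-1)g$ decay exponentially as well. So the flow converges in $\cC^\infty$ to a hyperbolic metric $g_\infty\in\cM^\infty$.

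\begin{corollary}
Theorem \ref{thm:conv} applies to $g_0=g_\star$ with $w=\cosh^\mu\dist_{g_\infty}(0,\cdot)$, for every $\mu\in(0,n-1)$. In particular, for each $\nu>0$ there is $\delta>0$ such that the normalized flow of every metric $g\in\bigcup_{s>0}\cM^s$ with $|g-g_\star|\le\delta\rho^\nu$ converges to a hyperbolic metric.
\end{corollary}

\begin{proof}
The metric $g_\infty$ is complete, simply connected and hyperbolic, so it is $w$-stable. It is uniformly equivalent to $\gtil$, so $w\le C\rho^{-\nu}$ when $\mu$ is small.
\end{proof}

In \cite[Theorem 3.5]{BGIM}, convergence is obtained under smallness in a weighted $\cC^{k,\alpha}$ norm with $k\ge2$. Here no derivative of the perturbation has to be small, and the entire ungauged trajectory is a Lipschitz function of its initial point.

\end{document}
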